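# Global synchronization of pulse-coupled oscillators: two classifications of the networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Wang proved that pulse-coupled oscillators with heterogeneous delay-advance responses synchronize from every initial state on chains and directed trees, for all coupling strengths. We determine all digraphs with this property. We also determine all digraphs on which any given responses can be made globally synchronizing by choosing the strengths: they are exactly the reducible flow graphs. In particular, the chain theorem extends to undirected trees of arbitrary degree, with a condition only on the strengths at vertices of degree at least three.

## 1. Introduction

### The model

We use the model of [1], with the period normalized to 1. Let $G$ be a loopless digraph on a set $V$ of $n\ge2$ vertices, and let $\mathrm{In}(v)$ be the set of in-neighbours of $v$. An undirected edge is a *digon* $u\leftrightarrow v$, that is, a pair of opposite arcs.

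Each vertex has a phase $x_v\in[0,1]$ with $\dot x_v=1$. When $x_u=1$, the vertex $u$ *fires*: its phase resets to $0$, and each out-neighbour $v$ jumps to $x_v+l_vF_v(x_v)$. Simultaneous firings are processed one at a time, in any order.

The *strengths* $l_v$ lie in $(0,1)$. The phase response functions (PRFs) $F_v$ are always assumed *admissible*, meaning that they satisfy Assumption 3 of [1]. That is, $F_v$ has one continuous branch on $[0,\frac12]$ and one on $[\frac12,1]$, with $F_v(0)=F_v(1)=0$ and
$$-x\le F_v(x)<0\ \text{ on }(0,\tfrac12],\qquad 0<F_v(x)\le 1-x\ \text{ on }[\tfrac12,1).$$
At $x=\frac12$ either branch may be used.

The network is *globally synchronizing* if the set where all phases agree modulo 1 is Lyapunov stable and attracts every solution.

### Previous results

Call a digraph *rooted* if exactly one of its strong components has no entering arc. That component is its *source component*.

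- Gao and Wang [1] proved global synchronization for all admissible PRFs and all strengths on undirected chains (their main theorem) and on directed trees. To my knowledge, no other graphs were known to have this property.
- Proskurnikov and Cao [2] proved synchronization on every rooted digraph when the initial phases lie in an open half circle. They list general initial conditions as an open problem.
- Núñez, Wang and Doyle [3, 4] obtained global results for several graph families under strong coupling. For the linear PRF with a common strength, they found the exact threshold on undirected cycles. On directed cycles they needed an added refractory period.
- Lyu [5] showed that one particular inhibitory response synchronizes every tree of maximum degree at most 3 and fails on every other tree. He handled higher degrees by adding state variables.
- Javed, Poveda and Chen [6] proved global synchronization on rooted acyclic and quasi-acyclic digraphs when each pulse resets the receiver fully to $0$ or $1$.

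The rules in [5, 6] synchronize in finite time and lie outside the model above.

### New results

A *chain* is an undirected path, possibly a single vertex. A *chain cascade* is a rooted digraph in which every strong component induces a chain, and all arcs entering a component from outside end at one and the same end vertex of that chain.

**Theorem A.**

1. If $G$ is a chain cascade, the network is globally synchronizing for all admissible PRFs and all strengths.
2. If $G$ is not a chain cascade, then for every choice of strengths there are admissible PRFs for which some solution does not synchronize.

Chain cascades include all the graphs of [1], all rooted acyclic digraphs, and networks with arbitrarily many chains feeding one another. By part 2, the class cannot be enlarged.

If a vertex $v$ has exactly one in-neighbour $u$, a *merge* identifies $v$ with $u$, deleting loops and repeated arcs. Call $G$ *reducible* if some sequence of merges turns it into a single vertex. This is the flow-graph reducibility of Hecht and Ullman [7], with the initial vertex left free.

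**Theorem B.**

1. If $G$ is reducible, then for all admissible PRFs there are strengths that make the network globally synchronizing. If $G$ is an undirected tree, the strengths at all vertices of degree at most 2 may be prescribed arbitrarily. It then suffices that the remaining strengths, chosen from the leaves towards a root, are each small enough in terms of those already chosen.
2. If $G$ is not reducible, there are admissible PRFs such that, for every choice of strengths, some solution does not synchronize.

In an undirected graph a merge deletes a leaf. So among undirected graphs, Theorem A singles out the chains and Theorem B singles out the trees. The main theorem of [1] is the case of B(1) in which the tree has no vertex of degree at least 3. The proof also shows that a directed cycle synchronizes globally once a single strength is small enough.

The strengths in B(1) may be very unequal, and the PRFs in the negative parts depend on the vertex. The theorems do not classify graphs for one fixed PRF with equal strengths.

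The proofs are self-contained, apart from Brouwer's theorem and standard facts about digraph Laplacians.

## 2. Preliminaries

The *position* of $v$ is $\theta_v=x_v-t\in\mathbb R/\mathbb Z$. Write $d(u,v)\le\frac12$ for the circular distance between positions. For $C\subseteq V$, let $W(C)$ be the length of a shortest arc containing the positions of $C$.

Positions change only at firings. We update the receivers of a pulse one after another and call each update a *step*. Statements about all sufficiently late times include these intermediate states.

For $0\le r\le\frac12$ put
$$\alpha(r)=\min\{|F_v(x)|:\ v\in V,\ r\le x\le 1-r\}.$$
This function is nondecreasing, and $0<\alpha(r)\le r$ for $r>0$. The dynamics has the following property.

> **(S)** When $u$ fires, each out-neighbour $v$ moves towards $u$ along a shortest arc, by an amount in $[\,l_v\alpha(D),\,l_vD\,]$, where $D=d(u,v)$.

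Sections 2–4 use only (S). Hence A(1) and B(1) remain true if the step sizes depend on time or on the sender, or are chosen by an adversary, subject to (S).

Since $l_v<1$, a step never carries a phase onto or across $0$ modulo 1. We record two consequences.

**(F1)** Successive firings of a vertex are more than $\frac12$ apart, because phases below $\frac12$ can only be delayed. So a closed time interval of length $3n$ contains at most $N:=6n^3$ steps.

**(F2)** If a real lift of $\theta_v$ changes by less than 1 in absolute value over a time interval of integer length $m$, then $v$ fires at least $m-1$ times in that interval. Indeed, $t+\theta_v$ increases by more than $m-1$.

A *cluster* is a set $C\subseteq V$ with a *head* $h\in C$, such that every vertex of $C$ is reachable from $h$ within $C$, and no vertex of $C\setminus\{h\}$ has an in-neighbour outside $C$.

The first lemma is a perturbed form of the half-circle argument of [2, 3].

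**Lemma 1.** Let $C$ be a cluster with head $h$, and suppose $W(C)\le\frac14$ at some time.

(a) For each $\delta>0$ there is $\eta>0$ such that, if all later steps of $h$ have size at most $\eta$, then eventually $W(C)\le2\delta$. Here $\eta$ depends only on $\delta$, $n$, $\alpha$ and the strengths on $C\setminus\{h\}$.

(b) If $C=V$, then from that time on $W(V)$ is nonincreasing and tends to $0$.

*Proof.* We may assume $|C|\ge2$ and $\delta\le\frac18$. Put $C'=C\setminus\{h\}$ in case (a) and $C'=V$ in case (b). Define
$$q=\min_{v\in C'}(1-l_v),\quad \lambda=\min_{v\in C'}l_v,\quad \gamma_0=q^N\delta/2,\quad \gamma_{j+1}=q^N\lambda\,\alpha(\gamma_j/2).$$
Put $\eta=\gamma_n/(4N)$ in case (a) and $\eta=0$ in case (b).

Consider a time window of length $2n$. Suppose that at its start the lifted positions of $C$ span an interval $[m,M]$ with $M-m\le\frac14$. While the span is below $\frac12$, a step of $v\in C'$ replaces $\theta_v$ by $(1-\mu)\theta_v+\mu\theta_u$, for some $u\in C$ and $0\le\mu\le l_v$. So all positions of $C$ stay in $[m-N\eta,M+N\eta]$, an interval of length below $\frac12$. This gives the monotonicity in (b). By (F2), each vertex of $C$ fires in every subinterval of length 2.

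Suppose $M-m\ge\delta$. Assume that $h$ starts in the lower half of $[m,M]$; the other case is symmetric. Put $g_v=M+N\eta-\theta_v\ge0$. A step of $v\in C'$ leaves $g_v$ at least $q$ times its previous value. In both cases, $g_h\ge\gamma_0$ throughout the window.

Let $u\to v$ with $v\in C'$, and suppose $g_u\ge\gamma_j$ from time $2j$ of the window onwards. Within two more time units $u$ fires, and there are two possibilities.

- If $g_v\ge\gamma_j/2$ at that moment, this inequality survives the step.
- Otherwise the step raises $g_v$ by at least $\lambda\alpha(\gamma_j/2)$.

Either way, $g_v\ge\gamma_{j+1}$ for the rest of the window. By induction on the distance from $h$, every $g_v$ is at least $\gamma_n$ at the end. So the width has fallen by at least $\gamma_n-2N\eta\ge\gamma_n/2$.

Within any window the width rises by at most $2N\eta\le\delta/2$. Hence the argument can be repeated on successive windows, and eventually $W(C)\le\delta+4N\eta\le2\delta$. In case (b), $\delta$ is arbitrary. ∎

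## 3. A perturbed chain

As in [1, 4], we use a sum of distances between neighbours. The new point is a decrease estimate that tolerates perturbations proportional to the strength of the last vertex.

**Lemma 2.** Let $v_0\to v_1\to\dots\to v_k$ be a path in $G$, with $k\ge1$. There is $c\in(0,\frac1{16}]$, depending only on $n$, $k$, $\alpha$ and $l_{v_1},\dots,l_{v_{k-1}}$, with the following property. Put $\eta=c\,l_{v_k}$. Suppose that eventually every step of $v_0,\dots,v_k$ is of one of these kinds:

- a *left step*: a step of $v_i$, $i\ge1$, caused by $v_{i-1}$ or, if $i=1$, by any vertex within distance $\eta$ of $v_0$;
- a *right step*: a step of $v_i$, $1\le i<k$, caused by $v_{i+1}$;
- a *small step*: a step of $v_0$ or $v_k$ of size at most $\eta$.

Then $L:=\sum_{i=1}^k d(v_{i-1},v_i)$ is less than $\frac18$ at arbitrarily late times.

*Proof.* Write $D_i=d(v_{i-1},v_i)$, and let $\Delta$ denote the change in one step.

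A left step of $v_i$ of size $s$ has $\Delta D_i\le-s+2\eta$, by the triangle inequality. If $i<k$, it also has $\Delta D_{i+1}\le s$. A right step of $v_i$ has $\Delta D_{i+1}=-s$ and $\Delta D_i\le s$. A small step has $\Delta L\le\eta$. So every step has $\Delta L\le2\eta$.

Let $q=\min_{1\le i<k}(1-l_{v_i})$, with $q=1$ if $k=1$. Define
$$g_1=\frac1{8n},\qquad r_i=\frac{q^Ng_i}{2},\qquad \beta_i=\frac{\alpha(r_i)}N,\qquad g_{i+1}=\frac{l_{v_i}\beta_i}2\quad(i<k).$$
These sequences are nonincreasing and do not involve $l_{v_k}$. Put $c=\beta_k/(8N)$ and $\kappa=l_{v_k}\beta_k/2$. Then
$$2N\eta=\kappa/2,\qquad \kappa+2\eta\le2\kappa\le\beta_i\le r_i/N .$$

We show that a late window of length $3k$ that starts with $L\ge\frac18$ contains a step with $\Delta L\le-\kappa$. By (F1), $L$ then falls by at least $\kappa/2$ over the window, and the lemma follows.

Suppose instead that $\Delta L>-\kappa$ for every step in the window. Then for $2\le i\le k$, a left step of $v_{i-1}$ of size $s$ satisfies
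$$\Delta D_i=\Delta L-\Delta D_{i-1}>s-\kappa-2\eta\ge s-r_i/N. \tag{1}$$

**Claim.** If $D_i\ge g_i$ at some moment no later than time $3(i-1)$ of the window, then within three more time units $v_i$ takes a step of size at least $l_{v_i}\beta_i$.

Suppose not. During these three time units, a right step of $v_{i-1}$ multiplies $D_i$ by at least $q$. Every other step lowers $D_i$ by at most $r_i/N$. This holds for steps of $v_i$ by assumption, for left steps of $v_{i-1}$ by (1), and for steps of $v_0$ because they are small. So throughout,
$$D_i\ge q^Ng_i-r_i=r_i .$$
It follows that $v_{i-1}$ does not fire, since its pulse would move $v_i$ by at least $l_{v_i}\alpha(r_i)\ge l_{v_i}\beta_i$. On the other hand, $v_i$ moves by at most $r_i$ in total, so by (F2) it fires at least twice.

The real number $x_{v_{i-1}}-x_{v_i}$ is positive just after one firing of $v_i$ and negative just before the next. In between it never vanishes, and it changes only in steps. So some step reverses its sign. That step has size $s=D_i+D_i^+\ge2r_i$, where $D_i$ and $D_i^+$ are the values before and after it.

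This step is too large to be a step of $v_i$ or $v_0$. It is not a right step of $v_{i-1}$, which cannot pass $v_i$. So it is a left step of $v_{i-1}$, with $\Delta D_i=s-2D_i\le s-2r_i$. This contradicts (1) and proves the claim.

At the start of the window, some $D_i$ is at least $g_1\ge g_i$. If $i<k$, the step given by the claim has size at least $2g_{i+1}$. Hence $D_{i+1}\ge g_{i+1}$ just before or just after it. Iterating, $v_k$ takes a step of size at least $2\kappa$ within the window. That step is not small, so it is a left step, and $\Delta L\le-2\kappa+2\eta\le-\kappa$. This is a contradiction. ∎

## 4. Proofs of the positive parts

Fix the PRFs. Let $C$ be a cluster with head $h$, and fix the strengths on $C\setminus\{h\}$. Call $C$ *good* if for every $\delta>0$ there is $\eta>0$ with this property: whatever the other strengths are, every solution in which the steps of $h$ eventually have size at most $\eta$ eventually satisfies $W(C)\le\delta$. Single vertices are good clusters.

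**Lemma 3.** Let $A$ and $B$ be disjoint good clusters with heads $a$ and $b$. Let $v_1\leftrightarrow\dots\leftrightarrow v_k=b$ be a chain, $k\ge1$, where $v_1,\dots,v_{k-1}$ lie outside $A\cup B$ and have arbitrary fixed strengths. Suppose that, apart from the arcs of this chain, the only arcs into $v_1,\dots,v_k$ are

- one or more arcs from $A$ to $v_1$, and
- any number of arcs from $B$ to $b$.

Then $C=A\cup\{v_1,\dots,v_{k-1}\}\cup B$ is a cluster with head $a$. It is good for all sufficiently small $l_b$. If $B=\{b\}$, it is good for every $l_b$.

*Proof.* The cluster property is immediate. Choose an in-neighbour $v_0\in A$ of $v_1$, and take $c$ from Lemma 2. Recall that $c$ does not depend on $l_b$.

Every step of $b$ has size at most $l_b$. Since $B$ is good, for all small $l_b$ every solution eventually has $W(B)\le c$. If $B=\{b\}$, this holds for every $l_b$. Fix such an $l_b$. The late steps of $b$ caused by vertices of $B$ then have size at most $c\,l_b$.

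Now suppose the late steps of $a$ have size at most $\eta'$, where $\eta'\le c\,l_b$ is small. Since $A$ is good, eventually $W(A)\le c\,l_b$. The late steps of $v_0$ then have size at most $c\,l_b$, because either $v_0=a$ or all in-neighbours of $v_0$ lie in $A$.

Lemma 2 therefore applies. At arbitrarily late times,
$$W(C)\le W(A)+L+W(B)\le\tfrac1{16}+\tfrac18+\tfrac1{16}=\tfrac14 .$$
Given $\delta>0$, reduce $\eta'$ as Lemma 1(a) requires. Then eventually $W(C)\le2\delta$, so $C$ is good. ∎

**Proof of A(1).** Let $u_0\leftrightarrow\dots\leftrightarrow u_m$ be the source component. Start from the cluster $\{u_0\}$. Use Lemma 3 to attach $u_1,\dots,u_m$ (if $m\ge1$), and then the other strong components in topological order. Each time $B$ is a single vertex, so no strength is restricted. Thus $V$ is a good cluster with head $u_0$.

The sum $\sum_i d(u_{i-1},u_i)$ never increases, and each step of $u_0$ lowers it by the size of that step. So the step sizes of $u_0$ are summable, and goodness gives $W(V)\to0$. Stability follows from Lemma 1(b). ∎

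**Proof of B(1).** Follow a sequence of merges. At each stage, every vertex of the current digraph represents a cluster of $G$. A merge joins clusters $A$ and $B$ such that $B$ has an entering arc and all its entering arcs come from $A$. This is the situation of Lemma 3 with $k=1$. Choosing the strength of the head of $B$ at that stage keeps all clusters good.

At the end, $V$ is good with some head $r$, whose strength is still free. If $l_r$ is small, every solution eventually has $W(V)\le\frac14$. Lemma 1(b) then gives convergence and stability. (For a directed cycle, $B$ can always be a single vertex, so only $l_r$ is restricted.)

Now let $G$ be an undirected tree. If it is a chain, apply A(1). Otherwise root it at a vertex $r$ of degree at least 3. Let $T_a$ be the cluster consisting of $a$ and its descendants. Working upwards, we make $T_a$ good for every $a$ of degree other than 2.

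For a leaf there is nothing to do. If $\deg a\ge3$, start from $\{a\}$ and treat the children of $a$ in turn. From each child, follow the chain down to the first vertex $b$ of degree other than 2, and apply Lemma 3 with $B=T_b$. This restricts only $l_b$, and only when $\deg b\ge3$. Finally choose $l_r$ small, as before. ∎

## 5. Proof of A(2)

Suppose first that $G$ is not rooted. Take two strong components with no entering arcs, and start each in synchrony, at different phases. They never synchronize with each other, for any PRFs and strengths. This proves both A(2) and B(2) in that case. **From now on $G$ is rooted.**

Let $K$ be a strong component, and let $U$ be the set of vertices outside $K$ from which $K$ can be reached. Start all vertices of $U$ at position $0$. They stay there, and no vertex outside $K\cup U$ influences $K$.

A *slide* moves one vertex $v$ a positive distance along the shorter arc towards an in-neighbour $u$, its *target*. We require that $d(u,v)<\frac12$ and that $v$ stops short of $u$.

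A *tour* on a nonempty set $M\subseteq K$ consists of initial positions for $M$ and a finite sequence of slides of vertices of $M$, with targets in $M\cup U$. Every vertex of $M$ must slide at least once and end at its initial position.

**Lemma 4.** If there is a tour on $K$, then for every choice of strengths there are admissible PRFs for which some solution does not synchronize.

*Proof.* Let $\lambda=\min_v l_v$. Cut the slides into pieces, each shorter than $\lambda$ times the current distance to the target. Let $m$ be the total number of pieces.

Translate the whole trajectory of each $v\in K$ by a small generic constant. The strict inequalities persist. In each of the finitely many configurations, the positions of $K$ and the point $0$ are now pairwise neither equal nor antipodal.

*A periodic run in which most pulses are ignored.* Choose $t_0$ so that $t_0+\theta\notin\mathbb Z$ for every position $\theta$ that occurs. Let the phases be $x_v=t+\theta_v$ modulo 1. Execute the $j$-th piece at the unique firing of its target in $(t_0+j-1,\,t_0+j)$, and ignore all other pulses.

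This run has period $m$. Its firings occur at distinct times, except for those of $U$, which we process in a fixed order. No vertex of $K$ receives a pulse at phase $0$, $\frac12$ or $1$.

*Making every response nonzero.* For each pulse $e$ received by a vertex of $K$ during one period, let $\sigma_e$ be the signed displacement it causes. Let $\xi_e$ be the phase at which it is received.

Treat the $\sigma_e$ as parameters, keeping fixed the initial positions and the total displacement of each vertex. Under small changes of the parameters, the order of firings is unchanged and the run remains periodic. Each $\xi_e$ is an affine function of the parameters. Indeed, it is the receiver's position minus the sender's, and each position is its initial value plus that vertex's earlier displacements.

Give every ignored pulse a tiny displacement towards its sender. Compensate on one of the receiver's nonzero displacements, which exists because every vertex slides. This shows that there is a nonempty open set of parameters on which every $\sigma_e$ points towards the sender, $\xi_e\ne\frac12$, and
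$$0<|\sigma_e|<\lambda\min(\xi_e,1-\xi_e).$$

*Interpolating PRFs.* Suppose one vertex receives $e$ and later $e'$ within the period. Increasing $\sigma_e$ and decreasing $\sigma_{e'}$ by the same amount changes $\xi_{e'}$ but not $\xi_e$. So for generic parameters, each vertex receives its pulses at pairwise distinct phases.

For each $v\in K$, choose a smooth function $\phi_v:[0,1]\to(0,1)$ such that
$$\phi_v(\xi_e)=\frac{|\sigma_e|}{l_v\min(\xi_e,1-\xi_e)}$$
for all pulses $e$ received by $v$. Put $F_v(x)=-x\phi_v(x)$ on $[0,\frac12]$ and $F_v(x)=(1-x)\phi_v(x)$ on $[\frac12,1]$. Choose the other PRFs arbitrarily.

These PRFs are admissible, and the run is the restriction to $K\cup U$ of a true solution. It is periodic and not synchronous. ∎

We use the following *insertion*. Suppose a stationary vertex $z$ lies strictly inside the arc swept by a slide of one of its in-neighbours $w$. Insert a tiny slide of $z$ towards $w$ just before that slide, and the reverse motion just after it. The reverse motion is also a slide towards $w$, because $w$ has passed $z$.

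A tour on any nonempty $M\subseteq K$ extends to a tour on $K$. Indeed, if $M\ne K$, strong connectivity gives an arc $w\to z$ with $w\in M$ and $z\in K\setminus M$. Place $z$ inside an arc swept by $w$, apply the insertion, and repeat.

It remains to find one tour when $G$ is not a chain cascade.

**Case 1: some component $K$ contains a directed cycle of length $k\ge3$.** Write the cycle as $u_0\to\dots\to u_{k-1}\to u_0$, and put $u_i$ at $-i/k$. Let $u_0,\dots,u_{k-1}$ in turn slide forward by $1/(4k)$ towards their predecessors. The distance to the target is $1/k$ or $5/(4k)$, and both are less than $\frac12$. After $4k$ such rounds we have a tour.

If Case 1 does not occur, every arc within a strong component lies in a digon, and every strong component is an undirected tree. Call $v\in K$ an *entry* if it has an in-neighbour in $U$.

**Case 2: some component $K$ has two entries.** Let $v_1\leftrightarrow\dots\leftrightarrow v_k$, $k\ge2$, be the path joining them. Put $v_i$ at $i/(k+1)$. Each $v_i$ has an in-neighbour on each side, at distance $1/(k+1)<\frac12$. Let each in turn slide slightly forward and then back.

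**Case 3: some $u\in K$ has distinct in-neighbours $w_0\in K\cup U$ and $w_1,w_2\in K$.** Put $w_j$ at $j/3$ and $u$ at $1/24$. Move $u$ once around the circle in twelve forward slides of length $1/12$. A target is always available, since some $w_j$ lies at forward distance in $(\frac1{12},\frac12)$.

Each $w_j\in K$ has $u$ as an in-neighbour and lies strictly inside one of the swept arcs. Applying the insertion to these vertices gives a tour.

If none of the three cases occurs, each strong component is a tree of maximum degree at most 2. It has at most one entry, and that entry has degree at most 1 within the component. So $G$ is a chain cascade. Together with Lemma 4, this proves A(2). ∎

## 6. Proof of B(2)

### Placing a digraph on the circle

Given positions on $\mathbb R/\mathbb Z$, call $v$ *two-sided* if it has in-neighbours in both open half circles $\theta_v\pm(0,\frac12)$. This is an open condition. *General position* means that no two points are equal or antipodal.

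**Lemma 5.** Let $H$ be a digraph with no loops, no repeated arcs and no vertex of in-degree 1. Then its vertices can be placed in general position so that every vertex of positive in-degree is two-sided.

*Proof.* We use induction on the number of vertices. By openness, general position can always be arranged at the end. Delete arcs so that every in-degree is 0 or 2.

Call an arc $u\to v$ *one-way* if it is not in a digon. A *witness* for it is a vertex $w$ with $\mathrm{In}(w)=\{u,v\}$.

**Step 1: contraction.** Suppose a one-way arc $u\to v$ has no witness. Delete $v$, and replace each arc $v\to w$ by $u\to w$. This creates no loop or repeated arc, and it preserves the remaining in-degrees. Place the smaller digraph by induction. Then put $v$ very close to $u$, on the short arc from $u$ to the other in-neighbour of $v$. Now $v$ is two-sided, and the other two-sided vertices remain so.

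We may therefore assume that every one-way arc has a witness.

**Step 2: counting.** Let $X$ be the set of vertices that receive a one-way arc. Define a map $\varphi$ from one-way arcs to $X$ as follows.

- If $u\to v$ has a witness in $X$, map the arc to such a witness.
- Otherwise a witness $w$ satisfies $u\leftrightarrow w\leftrightarrow v$, so $\mathrm{In}(v)=\{u,w\}$. Map the arc to $v$.

The image $z$ determines the arc. Under the first rule, the in-neighbours of $z$ are joined by a one-way arc, which is the arc in question. Under the second, they are joined by a digon, and the arc is the unique one-way arc entering $z$. So $\varphi$ is injective.

There are at least $|X|$ one-way arcs. Hence $\varphi$ is bijective, and each $v\in X$ receives exactly one one-way arc, say from $p(v)$. Its other in-neighbour $v'$ satisfies $v\leftrightarrow v'$.

Let $\psi(v)$ be the vertex at which the arc $\varphi^{-1}(v)$ ends. Then $\psi$ is a permutation of $X$. Since $\varphi$ is onto, $p(v)$ and $v'$ are adjacent, so each $v\in X$ has one of three types.

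- **Type I:** $p(v)\leftrightarrow v'$. Then $\psi(v)=v$. Also $v'$ lies in two digons, so $v'\notin X$.
- **Type II:** $p(v)\to v'$ is one-way. Then $\psi(v)=v'$, and $v'$ is also of type II, with $p(v')=p(v)$.
- **Type III:** $v'\to p(v)$ is one-way. Then $\psi(v)=p(v)$ and $p(p(v))=v'$.

The permutation $\psi$ preserves types I and II, so it also preserves type III. A vertex $v$ of type III therefore has $p^2(v)=v'\ne v$ and $p^4(v)=v$. The vertices $z_j=p^j(v)$, $j\in\mathbb Z/4$, form a *quadruple* with $\mathrm{In}(z_j)=\{z_{j+1},z_{j+2}\}$.

**Step 3: placement.** Every vertex of positive in-degree lies in one or two digons. The digons thus form cycles, and paths whose ends lie in $X$. So the vertices of $H$ split into the following pieces.

1. Vertices of in-degree 0. Place them arbitrarily.
2. Undirected cycles. Space the vertices of each cycle equally.
3. Digon paths $q_1,\dots,q_k$ with $k\ge3$. Their ends have type I, so $p(q_1)=q_3$ and $p(q_k)=q_{k-2}$. Put $q_i$ at $i/3$.
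4. Quadruples. Put $z_0,z_1,z_2,z_3$ at $\frac25,\frac35,\frac15,0$.
5. Pairs $\{v,v'\}$ of type II. Call $p(v)=p(v')$ the *feeder* of the pair.

Pieces of kinds 2–4 receive no arcs from outside, and the stated positions make all their vertices two-sided. It remains to treat the pairs.

If some pair contains no feeder, then no arc leaves it. Delete it and place all other vertices by induction. Then put its two vertices at offsets $\pm\frac13$ from its feeder.

Otherwise every pair contains a feeder. There are at most as many feeders as pairs, so each pair contains exactly one, and there are no others. Place the feeders in general position. In a pair $\{v,v'\}$ in which $v$ is a feeder, put $v'$ opposite the midpoint of the short arc between $v$ and $p(v)$. Then both $v$ and $v'$ are two-sided. ∎

### A periodic solution for all strengths

Let $G$ be rooted and not reducible. Perform merges until none is possible. The resulting digraph $H$ has at least two vertices and none of in-degree 1. Its vertices represent clusters of $G$.

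Place $H$ by Lemma 5, and give each $v\in V$ the position $\theta_v^*$ of its cluster. For each arc $u\to v$, let $d_{uv}\in(-\frac12,\frac12)$ represent $\theta^*_u-\theta^*_v$. Arcs enter a cluster only at its head. So for each $v$, the numbers $d_{uv}$ with $u\in\mathrm{In}(v)$ either all vanish or include both signs.

**The PRFs.** By this sign property, we can choose a small $\rho>0$ and bounded, Lipschitz, piecewise linear functions $f_v:\mathbb R\to\mathbb R$ with
$$s f_v(s)>0\ \ (s\ne0),\qquad \sum_{u\in \mathrm{In}(v)}f_v(d_{uv})=0,\qquad f_v'=1\text{ on each }(d_{uv}-\rho,\,d_{uv}+\rho).$$
We also take $\rho$ smaller than every nonzero $|d_{uv}|$ and every $\frac12-|d_{uv}|$. Define
$$F_v(x)=\varepsilon f_v(-x)\ \text{ on }[0,\tfrac12],\qquad F_v(x)=\varepsilon f_v(1-x)\ \text{ on }[\tfrac12,1].$$
These PRFs are admissible for small $\varepsilon>0$. On the signed phase $y\in(-\frac12,\frac12)$, a pulse acts by
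$$P_v(y)=y+\varepsilon l_vf_v(-y).$$
For small $\varepsilon$, this formula defines an increasing homeomorphism of $\mathbb R$ fixing $0$. All smallness conditions on $\varepsilon$, and all $O(\varepsilon)$ bounds below, are uniform over $l\in(0,1)^V$.

**The periodicity equations.** Take unknowns $z\in\mathbb R^V$ and $\omega\in\mathbb R$ in the box $|z|_\infty\le\rho/4$, $|\omega|\le1$. Put $T=1-\varepsilon\omega$. We seek a solution in which $v$ fires at the times $T(j-\theta_v^*-z_v)$, $j\in\mathbb Z$. Relative to a firing of $v$, an in-neighbour $u$ then fires at time $-\tau_{uv}$, where
$$\tau_{uv}=T(d_{uv}+z_u-z_v)\in(-T/2,\,T/2).$$

Define $y_v$ on $[-T/2,T/2]$ by $y_v(0)=0$ and $\dot y_v=1$, with one application of $P_v$ at each time $-\tau_{uv}$. For negative times, solve backwards using $P_v^{-1}$. Then $y_v(t)=t+O(\varepsilon)$, and $y_v(t)$ has the sign of $t$.

Let $y_{uv}$ be the value of $y_v$ just before the pulse from $u$. For small $\varepsilon$ it lies in $(-\frac12,\frac12)$, so $P_v$ is the true pulse map there. The jumps of $y_v$ sum to $\varepsilon l_vg_v$, where
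$$g_v=\sum_{u\in\mathrm{In}(v)}f_v(-y_{uv}).$$

The function $g_v$ is continuous in $(z,\omega)$. This is clear for a fixed order of events. At ties the formulas agree, because simultaneous pulses apply the same map and a pulse at time $0$ has no effect. By the choice of $f_v$,
$$g=-\Lambda z+e(z,\omega),\qquad (\Lambda z)_v=\sum_{u\in\mathrm{In}(v)}(z_v-z_u),$$
where $e$ is continuous and $O(\varepsilon)$ on the box.

Suppose that
$$l_vg_v=\omega\quad\text{for all }v. \tag{2}$$
Then $y_v(T/2)-y_v(-T/2)=T+\varepsilon\omega=1$. So the functions $y_v$, shifted to their firing times and extended periodically modulo 1, form a periodic solution. If some arc has $d_{uv}\ne0$, then $\tau_{uv}\ne0$, and this solution is not synchronous.

**Solving (2).** Let $K$ be the source component of $G$. There are two cases.

*Suppose $\theta^*$ is constant on $K$.* Set $\omega=0$, and $z=0$ on $K$. Then (2) holds on $K$. The principal submatrix $\Lambda'$ of $\Lambda$ on $V\setminus K$ is invertible, because every vertex is reachable from $K$.

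On $V\setminus K$, equation (2) reads $z=(\Lambda')^{-1}e(z,0)$. The right side is continuous and $O(\varepsilon)$, so Brouwer's theorem gives a solution. Some $d_{uv}$ is nonzero, because $G$ is rooted and $\theta^*$ is not constant.

*Suppose $\theta^*$ is not constant on $K$.* Then some arc inside $K$ has $d_{uv}\neq0$. Since $K$ has no entering arcs, it suffices to solve (2) on $K$.

By strong connectivity, the Laplacian $\Lambda$ of $K$ has a positive left null vector $\pi$, and its range is $\pi^\perp$. Fix a linear right inverse $R$ of $\Lambda$ on $\pi^\perp$. Map $(z,\omega)$ to $(z',\omega')$, where
$$\omega'=\frac{\pi\cdot e(z,\omega)}{\sum_{v\in K}\pi_v/l_v},\qquad z'=R\Big(e(z,\omega)-(\omega'/l_v)_{v\in K}\Big).$$
The argument of $R$ lies in $\pi^\perp$. For every $v\in K$,
$$|\omega'|\le\frac{|\omega'|}{l_v}\le\frac{|\pi\cdot e|}{\pi_v}=O(\varepsilon),$$
uniformly in the strengths. So $z'=O(\varepsilon)$ as well, and for small $\varepsilon$ this continuous map sends the box into itself. By Brouwer's theorem it has a fixed point, and a fixed point solves (2).

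In both cases one value of $\varepsilon$, and hence one family of PRFs, gives a non-synchronizing solution for every choice of strengths. This proves B(2). ∎
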